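\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Discreteness of the energy spectrum and multiple solutions for the Schr\"odinger-Newton system with vanishing magnetic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Schr\"odinger-Newton system
\[
(-i\nabla+A(x))^2u+V(x)u=\Phi u,\qquad -\Delta\Phi=|u|^2\quad\text{in }\R^3,
\]
where $A\to0$ and $V\to V_\infty>0$ at infinity. For the limit equation we prove that every energy level is isolated, and that the complex-valued solutions of bounded energy form a compact set up to translations. No symmetry or nondegeneracy is assumed. For potentials whose forces decay faster than the Newtonian one, the energies of the system can accumulate only at these levels. We also show that the energy of a solution is at most a constant times its Morse index. Next, for every $k$ we obtain $k$ solutions with different energies when $(A,V)$ is close to $(0,V_\infty)$, with no condition on symmetry, sign or rate of decay. Finally, we show that without closeness there may be no solution below a prescribed energy.
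\end{abstract}

\section{Introduction}

This paper deals with the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
(-i\nabla+A(x))^2u+V(x)u=\Phi u,& x\in\R^3,\\[2pt]
-\Delta\Phi=|u|^2,& x\in\R^3,
\end{array}\right.
\end{equation}
for potentials satisfying

\smallskip
$(A)$\ \ $A\in C(\R^3,\R^3)$ and $A(x)\to0$ as $|x|\to\infty$;

$(V)$\ \ $V\in C(\R^3,\R)$, $V_0:=\inf V>0$ and $V(x)\to V_\infty$ as $|x|\to\infty$.

\smallskip\noindent
It describes the stationary states of a self-attracting quantum particle in external fields. We refer to \cite{MV} for its role in polaron theory and in Penrose's model of gravitational collapse. After the change of unknown $u\mapsto V_\infty^{-1}u(\cdot/\sqrt{V_\infty})$ we may assume that $V_\infty=1$, and we do so throughout. With $\Phi_u:=\frac1{4\pi|x|}*|u|^2$, the system becomes
\begin{equation}\label{eq}
(-i\nabla+A(x))^2u+V(x)u=\Phi_uu,\qquad u\in H:=H^1(\R^3,\C),
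\end{equation}
and its limit equation is
\begin{equation}\label{lim}
-\Delta u+u=\Phi_uu,\qquad u\in H .
\end{equation}
We regard $H$ as a real Hilbert space, write $\nabla_A=-i\nabla+A$, and set
\[
\|u\|^2=\int(|\nabla u|^2+|u|^2),\qquad q(u)=\int(|\nabla_Au|^2+V|u|^2),\qquad D(u)=\int\Phi_u|u|^2 .
\]
The form $q$ is equivalent to $\|\cdot\|^2$ \cite[Lemma 3.1]{SSYY}. The energy functionals are $I=\frac12q-\frac14D$ and $I_\infty=\frac12\|\cdot\|^2-\frac14D$. A solution of \eqref{eq} satisfies $4I(u)=q(u)=D(u)$.

The positive solution of \eqref{lim} is unique up to translations \cite{Lieb,MZ} and nondegenerate \cite{Len}. For recent results on positive solutions with other exponents, see \cite{FLZ,XZZ}. We denote its energy by $c_\infty$. Much less is known about the other solutions. Lions \cite{Lions} found infinitely many radial ones, and Moroz, Penrose and Tod \cite{MPT} computed a discrete family of them. Ghimenti, Moroz and Van Schaftingen \cite{GMV} constructed a least energy nodal solution. No classification or nondegeneracy theorem is available for the nonradial excited states.

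For \eqref{eq}, Cingolani, Clapp and Secchi \cite{CCS} obtained infinitely many solutions when the potentials are invariant under a group all of whose orbits in $\R^3\setminus\{0\}$ are infinite. Multiplicity results under finite symmetries, with further conditions on the potential, are due to Clapp and Salazar \cite{CS}. The work closest to ours is that of Shan, Shuai, Yang and Ye \cite{SSYY}. They deduced from nondegeneracy that $c_\infty$ is an isolated critical value of $I_\infty$. This gave them one solution of \eqref{eq}, of energy less than $2c_\infty$, provided that $|A|^2+V$ exceeds $V_\infty$ by at most a small constant.

It is natural to ask what happens above the first level. Put
\[
\Sp:=\{I_\infty(u)\ |\ u\ \text{is a nontrivial solution of \eqref{lim}}\}.
\]
Solutions decay exponentially, and we call $u$ \emph{centered} if $\int x|u|^2=0$. Our main result shows that all levels are isolated.

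\begin{thm}\label{th1}
For every $E>0$, the nontrivial centered solutions of \eqref{lim} with $I_\infty(u)\le E$ form a compact subset of $H$, on which $I_\infty$ takes finitely many values. Consequently,
\[
\Sp=\{\ell_1<\ell_2<\ell_3<\cdots\},\qquad \ell_1=c_\infty,\qquad \ell_j\to\infty .
\]
\end{thm}

\begin{rem}
The Pohozaev identity gives $\|u\|_{L^2}^2=3I_\infty(u)$ for solutions of \eqref{lim}. By scaling, the numbers $\lambda>0$ for which $-\Delta u+\lambda u=\Phi_uu$ has a solution of unit mass are exactly $(3\ell_j)^{-2}$. Thus the full nonlinear spectrum, nonradial and complex states included, accumulates only at $0$, as for the hydrogen atom.
\end{rem}

The method of \cite{SSYY} is not available at higher levels, for two reasons. The kernel of the linearized operator is unknown. Also, the Palais--Smale condition fails, even up to translations, at every sum of two or more elements of $\Sp$. We use instead that exact solutions are more rigid than Palais--Smale sequences. If a solution split into pieces spread over a large distance $L$, some plane would separate them with a wide gap. The attraction across that plane is at least of order $L^{-2}$, while the momentum flux through it is exponentially small. This is impossible, and compactness follows. Analyticity of the functional then takes the place of nondegeneracy.

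Separating planes have been used to exclude static $n$-body configurations in relativity \cite{BS}. Local Pohozaev identities were used to recover compactness for approximating problems in \cite{CDS}. The use of analyticity to isolate critical values goes back to \cite{FNSS}; Ashida \cite{Ash} applied it to the Hartree--Fock functional below the first threshold. Here there is no threshold.

The same argument shows that $\Sp$ plays the role of an essential spectrum for \eqref{eq}.

\begin{thm}\label{th2}
Suppose $(A)$ and $(V)$ hold, $A$ and $V$ are of class $C^1$, and

\smallskip
$(H)$\ \ $|x|^2\big(|\nabla V(x)|+|\curl A(x)|\big)\to0$ as $|x|\to\infty$.

\smallskip\noindent
Let $\{u_j\}$ be nontrivial solutions of \eqref{eq} with bounded energy. Then, along a subsequence, either $u_j$ converges in $H$, or there are points $|p_j|\to\infty$ such that $u_j(\cdot+p_j)$ converges in $H$ to a nontrivial solution of \eqref{lim}. Every accumulation point of the set of critical values of $I$ belongs to $\Sp$.
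\end{thm}

The energy bound in these theorems can be replaced by a bound on the Morse index. The second variation at $u$ is
\[
Q_u(v)=q(v)-\int\Phi_u|v|^2-2\mathcal D\big(\mathrm{Re}(\bar uv)\big),\qquad
\mathcal D(f):=\iint\frac{f(x)f(y)}{4\pi|x-y|}\,dx\,dy ,
\]
and $m(u)$ denotes the largest dimension of a real subspace of $H$ on which $Q_u$ is negative definite. For local equations on bounded domains, a priori bounds in terms of the Morse index originate in the work of Bahri and Lions \cite{BL}.

\begin{thm}\label{th3}
Suppose $(A)$ and $(V)$ hold. There is $C>0$, depending only on $V_0$, $\|A\|_{L^\infty}$ and $\|V\|_{L^\infty}$, such that every solution of \eqref{eq} satisfies
\[
I(u)\le C\,m(u).
\]
In particular, for every $k$ the nontrivial centered solutions of \eqref{lim} with $m(u)\le k$ form a compact set and have only finitely many energies.
\end{thm}

We now turn to existence. The distance of the potentials from their limits is measured by
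\[
\kappa(A,V):=\sup_{\|v\|=1}|q(v)-1|\le \|A\|_{L^\infty}+\|A\|_{L^\infty}^2+\|V-1\|_{L^\infty}.
\]

\begin{thm}\label{th4}
For every $k\in\mathbb N$ there is $\kappa_k>0$ with the following property. If $(A)$ and $(V)$ hold and $\kappa(A,V)\le\kappa_k$, then \eqref{eq} has at least $k$ nontrivial solutions with pairwise different energies.
\end{thm}

The number $\kappa_k$ does not depend on the rate at which the potentials converge, and $V-1$ may change sign in any way. If $V$ is replaced by $V+\lambda$, then after rescaling $\kappa=O(\lambda^{-1/2})$. Hence, for \emph{arbitrary} potentials satisfying $(A)$ and $(V)$, the number of solutions with different energies tends to infinity with the frequency $\lambda$.

To prove Theorem \ref{th4}, we show that the minimax levels of \eqref{lim} are carried by a small neighborhood of its solutions, and we work inside that neighborhood. There Theorem \ref{th1} allows a loss of compactness at a single level only. A barycenter argument shows that this one level cannot absorb all the topology.

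Our last result shows that the smallness hypothesis of \cite[Theorems 1.2 and 1.5]{SSYY} cannot be dropped, even if their bound $2c_\infty$ is replaced by any other number.

\begin{thm}\label{th5}
Let $A\equiv0$ and $V(x)=1+h(1+|x|^2)^{-1/4}$. For every $E>0$ there is $h_E>0$ such that, for $h\ge h_E$, equation \eqref{eq} has no nontrivial solution with $I(u)\le E$.
\end{thm}

\begin{rem}
We do not settle whether \eqref{eq} has a nontrivial solution for every $A$ and $V$ satisfying $(A)$ and $(V)$. By Theorem \ref{th5}, such a result could not come with a universal energy bound. Theorem \ref{th1} isolates the energies, not the solutions, and the constants $\kappa_k$ are not explicit.
\end{rem}

The paper is organized as follows. Section \ref{s2} contains the force balance and the proofs of Theorems \ref{th1} and \ref{th2}. Theorem \ref{th3} is proved in Section \ref{s3}, and Theorems \ref{th4} and \ref{th5} in Section \ref{s4}.

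\section{Proof of Theorems \ref{th1}--\ref{th2}}\label{s2}

In the first two lemmas, $A\in C^1$ is bounded, $U\in C^1$ satisfies $U\ge V_0$, and $U$, $|\nabla U|$, $|\curl A|$ grow at most quadratically. We consider a nontrivial weak solution of
\begin{equation}\label{gen}
(-i\nabla+A)^2u+Uu=\Phi u,\qquad \Phi=\Phi_u,\qquad \int(|\nabla_Au|^2+U|u|^2)\le4E .
\end{equation}
The positive constants $c,C,N,\Lambda$ depend only on $E$ and $V_0$.

\begin{lem}\label{loc}
There is a nonempty set $\PP\subset\R^3$ with at most $N$ points such that
\begin{equation}\label{decay}
|u(x)|^2+\int_{B(x,1)}|\nabla_Au|^2\le Ce^{-c\dist(x,\PP)}\qquad\text{for }x\in\R^3,
\end{equation}
\begin{equation}\label{mass}
U(p)\le C,\qquad \int_{B(p,\Lambda)}|u|^2\ge c\qquad\text{for }p\in\PP .
\end{equation}
\end{lem}

\begin{proof}
By the diamagnetic, Hardy and Sobolev inequalities,
\[
\|\Phi\|_{L^\infty}+\|\nabla\Phi\|_{L^\infty}+\|\Phi\|_{L^6}\le C .
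\]
Let $\Omega=\{\Phi\ge U/2\}$. Kato's inequality gives $(-\Delta+V_0/2)|u|\le\Phi1_\Omega|u|$, and therefore
\begin{equation}\label{kato}
|u|\le C\,G*(1_\Omega|u|),\qquad G(x)=|x|^{-1}e^{-\sqrt{V_0/2}\,|x|}.
\end{equation}
In particular $\Omega\ne\emptyset$. Let $\PP$ be a maximal $1$-separated subset of $\Omega$. Since $\Phi$ is Lipschitz, $\Phi\ge V_0/4$ on a ball of radius $c$ around each point of $\PP$. The $L^6$ bound then gives $\#\PP\le N$.

The unit balls centered on $\PP$ cover $\Omega$, so \eqref{kato} and the Cauchy--Schwarz inequality give the bound on $|u|$ in \eqref{decay}. Testing \eqref{gen} with $\zeta^2u$, where $\zeta$ is a cutoff function, yields
\[
\int\zeta^2|\nabla_Au|^2\le C\int(\zeta^2+|\nabla\zeta|^2)|u|^2 ,
\]
which completes the proof of \eqref{decay}.

For $p\in\PP$ we have $U(p)\le2\Phi(p)\le C$. Moreover, by Hardy's inequality,
\[
\frac{V_0}2\le\Phi(p)\le\frac{\|u\|_{L^2}^2}{4\pi\Lambda}+\frac1{2\pi}\|\nabla|u|\|_{L^2}\|u\|_{L^2(B(p,\Lambda))}.
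\]
Taking $\Lambda$ large, we get \eqref{mass}.
\end{proof}

Fix a smooth nondecreasing function $\chi_0$ which equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. For a unit vector $e$ and $t\in\R$, put $\chi(x)=\chi_0(x\cdot e-t)$. The attraction across the plane $\{x\cdot e=t\}$ is
\[
F:=-\int\chi\,\partial_e\Phi\,|u|^2
=\frac1{8\pi}\iint(\chi(x)-\chi(y))\frac{(x-y)\cdot e}{|x-y|^3}|u(x)|^2|u(y)|^2\,dx\,dy .
\]
The last integrand is nonnegative.

\begin{lem}\label{force}
Suppose that $|p\cdot e-t|\ge s\ge2\Lambda+4$ for all $p\in\PP$. Then $F\le Cs^{-2}$ and
\begin{equation}\label{bal}
\Big|F+\int\chi\,\partial_eU\,|u|^2\Big|\le Ce^{-cs}+C\int\chi|\curl A|\,|u|\,|\nabla_Au| .
\end{equation}
If in addition there are $p,p'\in\PP$ with $p-p'=Le$ and $p'\cdot e<t<p\cdot e$, then $F\ge cL^{-2}$. Finally, every solution of \eqref{gen} with $A\equiv0$ satisfies $\int\nabla U\,|u|^2=0$.
\end{lem}

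\begin{proof}
Write $\mathsf D=\nabla+iA$, so that $[\mathsf D_k,\mathsf D_l]=iB_{kl}$ with $B_{kl}=\partial_kA_l-\partial_lA_k$. Multiply \eqref{gen} by the conjugate of $\chi\mathsf D_eu+\frac12(\partial_e\chi)u$, take real parts and integrate. This gives
\begin{equation}\label{mom}
\frac12\int\chi\,\partial_e(U-\Phi)|u|^2
=\int\partial_e\chi\,|\mathsf D_eu|^2-\frac14\int\partial_e^3\chi\,|u|^2
+\sum_k\mathrm{Re}\int\chi\,\mathsf D_ku\,\overline{iB_{ke}u}.
\end{equation}
The computation is justified by $u\in H^2_{loc}$ and by a cutoff at infinity, which \eqref{decay} allows us to remove. If $A\equiv0$, the same identity with $\chi\equiv1$ gives the last assertion, because $\int\nabla\Phi\,|u|^2=0$.

The slab $T=\{|x\cdot e-t|\le s/2+1\}$ is at distance at least $s/4$ from $\PP$. By \eqref{decay},
\[
\int_T(|u|^2+|\mathsf Du|^2)\le Ce^{-cs}.
\]
The derivatives of $\chi$ are supported in $T$, so \eqref{bal} follows from \eqref{mom}.

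In the double integral defining $F$, the pairs with $|x-y|\ge s/2$ contribute at most $Cs^{-2}$. If $|x-y|<s/2$ and $\chi(x)\ne\chi(y)$, then $x\in T$. By Hardy's inequality, these pairs contribute at most $C\int_T|u|^2$. Hence $F\le Cs^{-2}$.

For the lower bound, restrict the double integral to $B(p,\Lambda)\times B(p',\Lambda)$. There $\chi(x)-\chi(y)=1$ and $(x-y)\cdot e\,|x-y|^{-3}\ge cL^{-2}$. Now use \eqref{mass}.
\end{proof}

We shall repeatedly use the following observation. Since $\#\PP\le N$, every interval of length $L$ contains an interval $(t-s,t+s)$ with $s=L/(2N+2)$ which is free of the numbers $p\cdot e$, $p\in\PP$.

In Section \ref{s4} we need compactness also for a confined version of \eqref{lim}, so we include it here. For $\eps\ge0$, let $H_\eps$ be the subspace of $H$ on which
\[
\|u\|_\eps^2:=\|u\|^2+\eps\int|x|^2|u|^2
\]
is finite, with $H_0=H$.

\begin{lem}\label{comp}
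Let $0\le\eps_j\to0$, and let $u_j\in H_{\eps_j}$ be nontrivial solutions of
\[
-\Delta u+(1+\eps_j|x|^2)u=\Phi_uu
\]
with $\|u_j\|_{\eps_j}^2\le4E$. If $\eps_j=0$, assume that $u_j$ is centered. Then a subsequence converges in $H$ to a nontrivial centered solution $u$ of \eqref{lim}, and $\|u_j\|_{\eps_j}\to\|u\|$ along it.
\end{lem}

\begin{proof}
If $\eps_j>0$, the last assertion of Lemma \ref{force} shows that $u_j$ is centered as well. Let $\PP$ be the set associated with $u_j$. Choose $p,p'\in\PP$ with $|p-p'|=L:=\operatorname{diam}\PP$, and write $p-p'=Le$. If $L$ is large, Lemma \ref{force} applies with some $t\in(p'\cdot e,p\cdot e)$ and $s=L/(2N+2)$. As $u_j$ is centered and $\chi_0$ is nondecreasing,
\[
\int\chi\,\partial_eU\,|u_j|^2=2\eps_j\int\big(\chi_0(x\cdot e-t)-\chi_0(-t)\big)(x\cdot e)\,|u_j|^2\ge0 .
\]
Thus \eqref{bal} gives $cL^{-2}\le F\le Ce^{-cL}$, and so $L\le C$.

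By \eqref{decay} and \eqref{mass},
\[
c|p|\le|p|\int|u_j|^2=\Big|\int(x-p)|u_j|^2\Big|\le C .
\]
Therefore $|u_j(x)|\le Ce^{-c|x|}$ uniformly in $j$. Along a subsequence, $u_j\to u$ weakly in $H$ and strongly in $L^2\cap L^{12/5}$. The limit is a centered solution of \eqref{lim}, and $u\ne0$ by \eqref{mass}. Finally,
\[
\|u_j\|_{\eps_j}^2=D(u_j)\to D(u)=\|u\|^2 ,
\]
which gives strong convergence in $H$.
\end{proof}

\begin{lem}\label{ana}
Suppose $(A)$ and $(V)$ hold. If $u_j$ are critical points of $I$ and $u_j\to u$ in $H$, then $I(u_j)=I(u)$ for all large $j$.
\end{lem}

\begin{proof}
The functional $I$ is a continuous polynomial on $H$. The map $v\mapsto\bar uv$ is compact from $H$ to $L^{6/5}$, and $\Phi_u$ is bounded and vanishes at infinity. Hence $Q_u$ is a compact perturbation of $q$. In particular $X=\ker I''(u)$ has finite dimension, and $I''(u)$ is invertible on $X^\perp$.

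The analytic implicit function theorem gives an analytic map $\psi$, from a neighborhood of $0$ in $X$ to $X^\perp$, with the following property. The critical points of $I$ near $u$ are the points $u+\xi+\psi(\xi)$ with $\nabla g(\xi)=0$, where $g(\xi)=I(u+\xi+\psi(\xi))$. By the \L ojasiewicz inequality \cite{Loj}, there is $\theta\in(0,1)$ such that $|g(\xi)-g(0)|^\theta\le C|\nabla g(\xi)|$ near $0$. So all critical points of $g$ near $0$ have the value $g(0)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}.}
Compactness is Lemma \ref{comp} with $\eps_j=0$. By Lemma \ref{ana}, applied with $A\equiv0$ and $V\equiv1$, the energy is locally constant on this compact set. It therefore takes finitely many values. Every nontrivial solution has a centered translate, so $\Sp\cap(0,E]$ is finite for every $E$. The set $\Sp$ is unbounded by \cite{Lions}; this also follows from Lemma \ref{levels} below.
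\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}.}
Apply Lemma \ref{loc} to $u_j$ with $U=V$. Choose $p,p'\in\PP$ with $p-p'=Le$ and $L=\operatorname{diam}\PP$. After exchanging $p$ and $p'$ and reversing $e$ if necessary, we have $p\cdot e\ge L/2$. If $L$ is large, Lemma \ref{force} applies with
\[
(t-s,t+s)\subset[p\cdot e-L/4,\ p\cdot e],\qquad s=L/(8N+8).
\]
Then $\chi$ is supported in $\{|x|\ge L/4\}$, and \eqref{bal} gives
\[
cL^{-2}\le Ce^{-cL}+C\sup_{|x|\ge L/4}\big(|\nabla V|+|\curl A|\big).
\]
By $(H)$, $L$ is bounded independently of $j$. Hence there are points $p_j$ such that $\tilde u_j=u_j(\cdot+p_j)$ satisfies $|\tilde u_j|\le Ce^{-c|x|}$. We may assume that $p_j=0$ for all $j$ or that $|p_j|\to\infty$. We may also assume that $\tilde u_j\to u\ne0$ weakly in $H$ and strongly in $L^{12/5}$.

If $p_j=0$, then $u$ solves \eqref{eq} and $q(u_j)=D(u_j)\to D(u)=q(u)$, so $u_j\to u$ in $H$.

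If $|p_j|\to\infty$, the translated potentials are bounded and converge locally uniformly to $(0,1)$. So $u$ solves \eqref{lim}, and the translated forms $q_j$ satisfy
\begin{equation}\label{split}
q_j(\tilde u_j)=q_j(\tilde u_j-u)+\|u\|^2+o(1).
\end{equation}
Since $q_j(\tilde u_j)=D(\tilde u_j)\to D(u)=\|u\|^2$, we get $\tilde u_j\to u$ in $H$ and $I(u_j)\to I_\infty(u)\in\Sp$.

If the energies $I(u_j)$ are pairwise different, Lemma \ref{ana} excludes the first case. This proves the last assertion.
\qed

\section{Proof of Theorem \ref{th3}}\label{s3}

Let $u\ne0$ solve \eqref{eq}, and write $m=m(u)$ and $d\mu=|u|^2dx$. The index $m$ is finite, because $Q_u$ is a compact perturbation of $q$. In this section the constants depend only on $V_0$, $\|A\|_{L^\infty}$ and $\|V\|_{L^\infty}$. For $a\in\mathbb Z^3$, put
\[
T_a=a+(0,1)^3,\qquad \mu_a=\mu(T_a),\qquad \phi_a=\sum_{b\in\mathbb Z^3}\frac{\mu_b}{1+|a-b|}.
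\]
We first treat the region where the potential $\Phi_u$ is large.

\begin{lem}\label{heavy}
There is $K_0\ge1$ such that
\[
\sum_{\phi_a\ge K_0}\phi_a^{3/2}+\sum_{\mu_b\ge K_0}\mu_b^3\le Cm .
\]
\end{lem}

\begin{proof}
On $T_a$ we have $\Phi_u\ge\phi_a/(8\pi)$, and $Q_u(v)\le C\|v\|^2-\int\Phi_u|v|^2$ for all $v$. If $K_0$ is large and $\phi_a\ge K_0$, the Dirichlet eigenfunctions of $T_a$ provide a space of dimension at least $c\phi_a^{3/2}$ on which the right side is negative definite. The cubes are disjoint, so these dimensions add up. This bounds the first sum.

Now count the pairs $(a,b)$ with $\mu_b/(1+|a-b|)\ge K_0$. Each $b$ with $\mu_b\ge K_0$ occurs in at least $c\mu_b^3$ pairs. Each $a$ occurs in at most $\phi_a$ pairs, and only if $\phi_a\ge K_0$. This bounds the second sum by the first.
\end{proof}

The rest of the mass is controlled by the nonlocal part of $Q_u$, through an analogue of the Jeans instability. We use a stopping radius in the style of Fefferman and Phong \cite{Fef}.

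\begin{lem}\label{jeans}
We have $\mu(\R^3)\le Cm$.
\end{lem}

\begin{proof}
Let $N_0$ be such that every ball of radius $2r$ is covered by $N_0$ balls of radius $r/2$ centered in it, and put $K=30N_0$. Define $r(x)$ by
\[
r(x)\,\mu\big(B(x,r(x))\big)=K .
\]
Note that $r(x)\ge K/\mu(\R^3)$. We call $x$ \emph{unstable} if $15\mu(B(x,2r(x)))\le K^2/r(x)$.

\emph{Step 1. If $x_1,\dots,x_J$ are unstable and the balls $B(x_j,2r(x_j))$ are disjoint, then $J\le m$.}

Write $r_j=r(x_j)$. Let $\chi_j$ equal $1$ on $B(x_j,r_j)$, vanish outside $B(x_j,2r_j)$, and be radially linear in between. Then $\int|\nabla\chi_j|^2=28\pi r_j/3$. For $\chi=\sum a_j\chi_j$ with $a_j\in\R$, testing \eqref{eq} with $\chi^2u$ gives
\[
Q_u(\chi u)=\int|\nabla\chi|^2d\mu-2\mathcal D(\chi|u|^2).
\]
We use $\mathcal D(f)\ge2\int f\psi-\int|\nabla\psi|^2$ with $\psi=\sum a_jt_j\chi_j$, and optimize each $t_j$. Since the supports are disjoint, we obtain
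\[
Q_u(\chi u)\le\sum_ja_j^2\Big(\frac{\mu(B(x_j,2r_j))}{r_j^2}-\frac{3\mu(B(x_j,r_j))^2}{14\pi r_j}\Big)
\le\Big(\frac1{15}-\frac3{14\pi}\Big)\sum_j\frac{a_j^2K^2}{r_j^3}.
\]
The last expression is negative unless all the $a_j$ vanish.

\emph{Step 2. For every $x$ there is an unstable $x^*$ with $r(x^*)\le r(x)$ and $|x^*-x|\le4r(x)$.}

Suppose that $x$ is not unstable, and let $r=r(x)$. Then some $x'\in B(x,2r)$ satisfies $\mu(B(x',r/2))>K^2/(15N_0r)=2K/r$. Hence $r(x')<r/2$. We repeat this step, and the process ends because $r(\cdot)$ is bounded below.

\emph{Step 3. Covering.}

Select unstable points $x_1,x_2,\dots$ successively, keeping the balls $B(x_j,2r_j)$ disjoint. At each stage, take $r_j$ at most twice the infimum of the radii still admissible. By Step 1 the selection stops after at most $m$ stages. For an unstable $x^*$, let $j$ be the first index whose ball meets $B(x^*,2r(x^*))$. Then $r_j\le2r(x^*)$ and $|x^*-x_j|\le6r(x^*)$. By Step 2, every $x\in\R^3$ lies within distance $10r(x)$ of some $x_j$.

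It follows that, for $s>0$, the set $\{s\le r(x)<2s\}$ is covered by at most $Cm$ balls of radius $s$ centered in it. Each of these balls has measure at most $K/s$. Put $r_0=\min\{1,K/(27K_0)\}$. Summing over $s=2^ir_0$, $i\ge0$, we get
\[
\mu(\{r(x)\ge r_0\})\le Cm .
\]
If $r(x)<r_0$, then $\mu(B(x,1))>27K_0$. So the cube containing $x$ equals or touches a cube $T_b$ with $\mu_b\ge K_0$. Consequently, by Lemma \ref{heavy},
\[
\mu(\{r(x)<r_0\})\le C\sum_{\mu_b\ge K_0}\mu_b\le Cm .\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th3}.}
We split $D(u)$ into pairs of equal or touching cubes and the remaining pairs. For the former we use the Hardy--Littlewood--Sobolev inequality and $\|u\|_{L^{12/5}}^4\le\|u\|_{L^2}^3\|u\|_{L^6}$ on each cube. This gives
\[
q(u)=D(u)\le C\sum_a\mu_a^{3/2}\|u\|_{H^1(T_a)}+C\sum_a\phi_a\mu_a
\le\frac12q(u)+C\sum_a(\mu_a^3+\phi_a\mu_a).
\]
We have $\phi_a\mu_a\le K_0\mu_a$ if $\phi_a<K_0$, and $\phi_a\mu_a\le\phi_a^{3/2}+\mu_a^3$ otherwise. Also $\mu_a^3\le K_0^2\mu_a$ if $\mu_a<K_0$. Lemmas \ref{heavy} and \ref{jeans} now give $4I(u)=q(u)\le Cm$.

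The last assertion follows from Theorem \ref{th1}, because the condition $m(u)\le k$ is closed in $H$.
\qed

\section{Proof of Theorems \ref{th4}--\ref{th5}}\label{s4}

Let $\mathbb S_\eps$ be the unit sphere of $H_\eps$, and put $\mathbb S=\mathbb S_0$. Define
\[
\E(v)=\frac{q(v)^2}{4D(v)}=\max_{t>0}I(tv),\qquad \E_\eps(v)=\frac{\|v\|_\eps^4}{4D(v)} .
\]
The maximum is attained at $t^2=q(v)/D(v)$, where $\E'(v)=tI'(tv)$. Thus critical points and Palais--Smale sequences of $\E$ on $\mathbb S$ correspond to those of $I$, at the same level. The same holds for $\E_\eps$ and the equation in Lemma \ref{comp}. Derivatives of $\E_\eps$ are measured in the norm dual to $\|\cdot\|_\eps$.

For $\eps>0$ the embedding $H_\eps\subset L^{12/5}$ is compact, so $\E_\eps$ satisfies the Palais--Smale condition on $\mathbb S_\eps$. All these functionals have bounded gradients on sublevel sets. Their negative gradient flows therefore exist for all positive times, and they commute with multiplication by unit complex numbers.

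We use the cohomological index of Fadell and Rabinowitz \cite{FR}. For a compact metric space $Z$ with a free $S^1$-action, $\iota(Z)$ is the least $n$ such that $\omega^n=0$ in the \v Cech cohomology $H^*(Z/S^1;\mathbb Q)$, where $\omega$ is the Euler class. The index is subadditive, it does not decrease under equivariant continuous maps, and it equals $n$ on the unit sphere of $\C^n$. We also need the following standard property.

\smallskip
$(S)$\ \ Let $B\subset\R^3$ be a closed ball centered at $0$. Let $g:B\times Z\to\R^3$ be continuous and $S^1$-invariant, with $g(y,z)\cdot y>0$ for $y\in\partial B$. Then $\iota(g^{-1}(0))\ge\iota(Z)$.

\smallskip\noindent
Indeed, let $n=\iota(Z)\ge1$. The map $g$ pulls the generator of $H^3(\R^3,\R^3\setminus\{0\})$ back to $[B,\partial B]\times1$. The product of this class with $\omega^{n-1}$ is nonzero by the K\"unneth formula. So $\omega^{n-1}$ cannot vanish on a neighborhood of $g^{-1}(0)/S^1$, and $(S)$ follows by continuity of \v Cech cohomology.

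Set
\[
c_n:=\inf\Big\{\max_Z\E_0\ \Big|\ Z\subset\mathbb S\text{ compact and invariant},\ \iota(Z)\ge n\Big\}.
\]
Fix $\ell>0$. Let $K_0$ be the set of functions $u/\|u\|$, where $u$ is a centered solution of \eqref{lim} with energy $\ell$. This set is compact by Lemma \ref{comp}. Let $K$ be the set of all translates of elements of $K_0$, and put
\[
N_r=\{v\in H\ |\ \dist(v,K)<r\},
\]
with $N_r=\emptyset$ if $K=\emptyset$.

Following \cite{BW}, we define the barycenter of $v\ne0$ by
\[
\beta(v)=\frac{\int x\,\hat v}{\int\hat v},\qquad \hat v=\Big(M_v-\frac12\max M_v\Big)_+,\qquad M_v(x)=\int_{B(x,1)}|v|^2 .
\]
The map $\beta$ is continuous and $S^1$-invariant, and $\beta(v(\cdot-y))=\beta(v)+y$. For $w\in K_0$, the function $M_w$ tends to zero at infinity and $\max M_w$ is bounded below, both uniformly in $w$. Hence there is $C_1$ such that, for all small $r$,
\begin{equation}\label{bar}
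w\in K_0,\quad \|v-w(\cdot-y)\|\le2r\quad\Longrightarrow\quad|\beta(v)-y|\le C_1 .
\end{equation}

\begin{lem}\label{ps}
There is $r\in(0,1/4)$, depending only on $\ell$, such that \eqref{bar} holds and every sequence $\{v_j\}\subset\overline{N_r}$ has the following properties.

$(i)$ If $0\le\eps_j\to0$, $v_j\in\mathbb S_{\eps_j}$, $\E_{\eps_j}(v_j)\to\ell$ and $\E_{\eps_j}'(v_j)\to0$, then $\dist(v_j,K)\to0$.

$(ii)$ Suppose $(A)$ and $(V)$ hold and $\kappa(A,V)\le1/2$. If $v_j\in\mathbb S$, $\E(v_j)\to d\le\ell+1$ and $\E'(v_j)\to0$, then either a subsequence converges in $H$, or $d\in\Sp$ and $|\beta(v_j)|\to\infty$.
\end{lem}

\begin{proof}
It suffices to argue along subsequences. We may choose $w\in K_0$ and points $y_j$ with $\|v_j(\cdot+y_j)-w\|\le2r$, such that $y_j$ is constant or $|y_j|\to\infty$. Let $t_jv_j$ be the corresponding approximate solutions; then $t_j^2\le8(\ell+1)+o(1)$. Put $u_j=t_jv_j(\cdot+y_j)$. We may assume that $u_j\rightharpoonup u\ne0$, and then
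\begin{equation}\label{small}
\limsup_{j\to\infty}\|u_j-u\|\le4r\sqrt{8(\ell+1)} .
\end{equation}
We will use the Br\'ezis--Lieb formula $D(u_j)=D(u)+D(u_j-u)+o(1)$ \cite[Lemma 3.5]{SSYY}.

$(i)$ We have $\eps_j\int|x|^2|v_j|^2=1-\|v_j\|^2\le2r$. For small $r$, the functions $v_j(\cdot+y_j)$ carry a fixed amount of mass in a fixed ball. So we may assume that $\eps_j|y_j|^2\to\nu\le Cr$, with $C$ depending only on $\ell$. Then $\eps_j|x+y_j|^2\to\nu$ locally uniformly, and
\[
-\Delta u+(1+\nu)u=\Phi_uu .
\]
Consequently,
\[
\|u_j\|^2+\eps_j\int|x+y_j|^2|u_j|^2=D(u_j),\qquad \|u\|^2+\nu\|u\|_{L^2}^2=D(u).
\]
Subtracting and using Fatou's lemma, we get
\[
\|u_j-u\|^2\le D(u_j-u)+o(1)\le C\|u_j-u\|^4+o(1).
\]
If $r$ is small, this and \eqref{small} force $u_j\to u$ in $H$. Therefore $\ell=D(u)/4$, and by scaling $(1+\nu)^{-3/2}\ell\in\Sp$. Since $\Sp$ has finitely many points below $\ell$, we have $\nu=0$ if $r$ is small enough. Then $u/\|u\|\in K$ and $t_j^2=D(u_j)\to\|u\|^2$, which proves $(i)$.

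$(ii)$ If $y_j$ is constant, then $u$ solves the translated equation \eqref{eq}. If $|y_j|\to\infty$, then $u$ solves \eqref{lim}, and the splitting \eqref{split} holds for $u_j$. In both cases the same subtraction gives
\[
\tfrac12\|u_j-u\|^2\le D(u_j-u)+o(1),
\]
so again $u_j\to u$ in $H$. In the first case $v_j$ converges. In the second case $d=I_\infty(u)\in\Sp$, and $|\beta(v_j)|\to\infty$ by \eqref{bar}.
\end{proof}

We fix this $r$. Arguing by contradiction from Lemma \ref{ps}$(i)$ and Lemma \ref{comp}, we find $\sigma,\eps_0>0$ and $\delta_0\in(0,1)$ such that, whenever $0\le\eps\le\eps_0$, $v\in\mathbb S_\eps$ and $|\E_\eps(v)-\ell|\le\delta_0$,
\begin{align}
&\|\E_\eps'(v)\|\ge\sigma\quad\text{if }v\in\overline{N_r}\setminus N_{r/8},\label{ann}\\
&\E_\eps'(v)\ne0\quad\text{if }\eps>0\text{ and }v\notin N_{r/8}.\label{out}
\end{align}
We then fix any $\delta>0$ so small that
\begin{equation}\label{delta}
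3\delta<\min\{\delta_0,\ \sigma r/8\},\qquad \Sp\cap[\ell-\delta,\ell+\delta]\subset\{\ell\}.
\end{equation}
All these constants are independent of $A$ and $V$. We use \eqref{ann} in the familiar way (compare \cite{BJ}): a gradient trajectory that crosses the annulus must lose a definite amount of energy.

\begin{lem}\label{carry}
Suppose that $\ell=c_n$. For every $\eta\in(0,\delta)$ there is a compact invariant set $Z\subset\mathbb S$ with
\[
\iota(Z)\ge n,\qquad \max_Z\E_0<\ell+\eta,\qquad Z\subset\{\E_0<\ell-2\delta\}\cup N_{r/2}.
\]
\end{lem}

\begin{proof}
Start from a compact invariant set of index at least $n$ on which $\E_0<\ell+\eta$. Multiply its elements by a cutoff function with large support, choose $\eps\in(0,\eps_0]$ small, and normalize. We obtain a compact invariant set $Z'\subset\mathbb S_\eps$ with $\iota(Z')\ge n$ and $\max_{Z'}\E_\eps<\ell+\eta$.

By \eqref{out} and the Palais--Smale condition, $\|\E_\eps'\|$ is bounded below by a positive constant on $\{|\E_\eps-\ell|\le\delta_0\}\setminus N_{r/8}$. So there is $T>0$ such that every negative gradient trajectory starting in $Z'$ either falls below the level $\ell-2\delta$ or meets $N_{r/8}$ before time $T$. In the latter case it cannot leave $N_{r/4}$ while $\E_\eps\ge\ell-2\delta$. Indeed, by \eqref{ann} and $\|\cdot\|\le\|\cdot\|_\eps$, leaving would lower $\E_\eps$ by at least $\sigma r/8>3\delta$.

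Thus the image of $Z'$ at time $T$ lies in $\{\E_\eps<\ell-2\delta\}\cup N_{r/4}$. Let $Z$ be its radial projection onto $\mathbb S$. This projection maps $N_{r/4}$ into $N_{r/2}$, and $\E_0\le\E_\eps$, so $Z$ has the required properties.
\end{proof}

\begin{lem}\label{levels}
We have $c_n\in\Sp$ for every $n$, and $c_n\to\infty$.
\end{lem}

\begin{proof}
If $c_n\notin\Sp$, then $K=\emptyset$ for $\ell=c_n$, and Lemma \ref{carry} contradicts the definition of $c_n$.

Suppose that the nondecreasing sequence $\{c_n\}$ is bounded. As bounded subsets of $\Sp$ are finite, there are $\ell$ and $n_0$ with $c_n=\ell$ for all $n\ge n_0$. The set
\[
K_1=\{w(\cdot-y)\ |\ w\in K_0,\ |y|\le C_1\}\subset\mathbb S
\]
is compact. Choose a complex linear orthogonal projection $\Pi$ of finite rank $n_1$ with $\|\Pi w\|\ge3/4$ on $K_1$. For $v\in\overline{N_r}$, the function $v(\cdot+\beta(v))$ lies within distance $2r<1/2$ of $K_1$, by \eqref{bar}. Hence $v\mapsto\Pi\big(v(\cdot+\beta(v))\big)$ is equivariant and does not vanish on $\overline{N_r}$. So every compact invariant subset of $\overline{N_r}$ has index at most $n_1$. For the set $Z$ of Lemma \ref{carry} we get
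\[
n\le\iota\big(Z\cap\{\E_0\le\ell-2\delta\}\big)+\iota\big(Z\cap\overline{N_r}\big)\le n_0-1+n_1 .
\]
This is false for large $n$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th4}.}
Let $\ell=c_n$, and let $\delta$ satisfy \eqref{delta}. We show that, if $\kappa(A,V)$ is small enough in terms of $\ell$ and $\delta$, then $\E$ has a critical value in $[\ell-\delta,\ell+\delta]$. By Lemma \ref{levels}, we can do this for $k$ disjoint intervals, which proves the theorem.

Take $\kappa(A,V)\le1/2$ so small that
\begin{equation}\label{close}
|\E-\E_0|<\delta/4,\qquad\|\E'-\E_0'\|<\sigma/2
\end{equation}
at all points of $\mathbb S$ where $\min\{\E,\E_0\}\le\ell+1$. Suppose, for a contradiction, that $\E$ has no critical value in $[\ell-\delta,\ell+\delta]$. Let $\varphi_t$ be its negative gradient flow on $\mathbb S$, and put
\[
Y_0=\{\E<\ell-\delta\}\cup\big(N_{r/2}\cap\{\E<\ell+\delta\}\big),\qquad Y=\bigcup_{t\ge0}\varphi_t(Y_0).
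\]
By \eqref{ann} and \eqref{close}, a trajectory that passes from $N_{r/2}$ to the complement of $N_r$ while $|\E-\ell|\le\delta$ loses energy at least $\sigma r/4>2\delta$. Hence
\[
Y\cap\{\E\ge\ell-\delta\}\subset N_r .
\]
Lemma \ref{ps}$(ii)$ and \eqref{delta} now give two gradient bounds.

\smallskip
$(a)$\ \ For each $\eta>0$, $\|\E'\|$ has a positive lower bound on $Y\cap\{\eta\le|\E-\ell|\le\delta\}$.

$(b)$\ \ There is $\sigma_1>0$ such that $\|\E'\|\ge\sigma_1$ on $Y\cap\{|\E-\ell|\le\delta,\ |\beta|\le2C_1\}$.

\smallskip
Fix $0<\eta<\min\{\delta/4,\sigma_1r/3\}$, and take $Z$ from Lemma \ref{carry}. By \eqref{close}, the map $\gamma_0(y,z)=z(\cdot-y)$ sends $\R^3\times Z$ into $Y_0$. Since $Z$ is compact and $(A)$, $(V)$ hold, there is a large closed ball $B$ centered at $0$ such that
\[
\E(\gamma_0(y,z))<\ell+2\eta,\qquad \beta(\gamma_0(y,z))\cdot y>0\qquad\text{for }(y,z)\in\partial B\times Z .
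\]
Move each point $\gamma_0(y,z)$ along the flow until the first time at which $\E\le\ell+2\eta$. By $(a)$, this time is finite and depends continuously on $(y,z)$. We obtain an equivariant continuous map
\[
\gamma:B\times Z\to Y\cap\{\E\le\ell+2\eta\}
\]
which equals $\gamma_0$ on $\partial B\times Z$. By $(S)$, the compact set
\[
Z_1=\gamma\big((\beta\circ\gamma)^{-1}(0)\big)
\]
has index at least $n$, and $\beta=0$ on $Z_1$.

Let $v\in Z_1$ and $T_1>3\eta/\sigma_1^2$. We claim that $\E(\varphi_{T_1}(v))<\ell-\eta$. Otherwise the trajectory stays in $\{|\E-\ell|\le\delta\}$ up to time $T_1$ and loses energy at most $3\eta$. In particular $v\in N_r$, so $\|v-w(\cdot-y)\|<r$ for some $w\in K_0$ and some $y$. By \eqref{bar} we have $|y|\le C_1$, and also $|\beta|\le2C_1$ on the ball of radius $r$ around $v$. Thus $(b)$ applies as long as the trajectory stays in that ball. If it leaves the ball, it loses at least $\sigma_1r>3\eta$. If it does not, it loses at least $\sigma_1^2T_1>3\eta$. This proves the claim.

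By $(a)$, there is now $T_2>T_1$ such that $\E\le\ell-\delta$ on $\varphi_{T_2}(Z_1)$. This is a compact invariant set of index at least $n$, and $\E_0<\ell=c_n$ on it by \eqref{close}. This contradicts the definition of $c_n$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th5}.}
Let $u$ be a nontrivial solution with $I(u)\le E$. Apply Lemma \ref{loc} with $U=V\ge1$; its constants do not depend on $h$. Let $p$ be a point of $\PP$ of largest modulus $L$. By \eqref{mass}, $h(1+L^2)^{-1/4}\le C$, so $L\to\infty$ as $h\to\infty$.

Put $e=p/L$. For large $h$, Lemma \ref{force} applies with $(t-s,t+s)\subset[L/2,L]$ and $s=L/(4N+4)$. On the support of $\chi$ we have
\[
-\partial_eV=\frac h2(1+|x|^2)^{-5/4}\,x\cdot e\ge0 .
\]
On $B(p,\Lambda)$ we have $\chi=1$ and $-\partial_eV\ge chL^{-3/2}$. Therefore \eqref{mass} and Lemma \ref{force} give
\[
chL^{-3/2}\le-\int\chi\,\partial_eV\,|u|^2\le F+Ce^{-cL}\le CL^{-2}.
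\]
This is impossible for large $h$.
\qed

\end{document}
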